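\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wint}{(\mathfrak{w})\int}

\begin{document}
\title[One test function at each point]{A General Integral with One Test Function at Each Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26A39, 46F10. Secondary 26A24, 26A48}
\keywords{Distributional integral, \L ojasiewicz point values, $\phi$-transform, non-absolute integrals}

\begin{abstract}
The distributional integral of Estrada and Vindas recovers a \L ojasiewicz function from the point values of its derivative. These values are limits that must exist for all test functions. We construct a strictly more general integral for which one test function is enough. This test function may change sign, need not have compact support, and may vary arbitrarily from point to point.

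The new integral is linear and positive, admits smooth multipliers, and satisfies Hake's theorem. We also show that no linear integral can do the same if the dilation parameter tends to zero from one side only.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to extend the distributional integral of Estrada and Vindas \cite{EV}. Their integral contains those of Lebesgue and of Denjoy-Perron-Henstock-Kurzweil. It integrates the point values of a distribution when these exist everywhere, and it attaches a distribution to each integrable function. The point values are those of \L ojasiewicz \cite{Loj}: $\mathsf f(x)=\gamma$ means that
\begin{equation}\label{value}
\lim_{\varepsilon\to0}\langle \mathsf f(x+\varepsilon u),\phi(u)\rangle=\gamma
\end{equation}
for \emph{every} test function $\phi$ with $\int\phi=1$. We shall replace ``every'' by ``some''.

Call $\phi$ a \emph{kernel} if it is smooth, $\int\phi=1$, and there is $\alpha>1$ such that $\phi^{(k)}(u)=O(|u|^{-\alpha-k})$ at infinity for all $k$. Normalized test functions of any sign are kernels, and so are the Gauss and Poisson kernels. We say that $\mathsf f$ has the \emph{weak value} $\gamma$ at $x$ if (\ref{value}) holds for at least one kernel. We say that $\mathsf f$ is \emph{weakly bounded} at $x$ if the evaluation in (\ref{value}) stays bounded for at least one kernel. Here $\varepsilon$ takes both signs, and $\mathsf f$ is first cut off away from $x$ if its support is not compact. Nothing is assumed about how the kernel depends on $x$.

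A \emph{\L ojasiewicz function} is the function of point values of a distribution that has a \L ojasiewicz value at every point.

\begin{theorem}\label{main}
For each interval $[a,b]$ there are a vector space $\mathcal W[a,b]$ of measurable functions and a linear functional $\wint_a^b$ on it with the following properties.\smallskip

\noindent\textbf{1.} The space $\mathcal W[a,b]$ strictly contains the distributionally integrable functions of \cite{EV}, and on these the two integrals agree.\smallskip

\noindent\textbf{2.} Let $G$ be a \L ojasiewicz function, with distribution $\mathsf G$. If $\mathsf G'$ has a weak value $g(x)$ at all but countably many $x\in[a,b]$, then $g\in\mathcal W[a,b]$ and
\[
\wint_a^b g(x)\dd x=G(b)-G(a).
\]
It is enough that the weak values exist almost everywhere and that $\mathsf G'$ be weakly bounded outside a countable set.\smallskip

\noindent\textbf{3.} If $f\in\mathcal W[a,b]$, then $F(x)=\wint_a^xf$, continued by constants outside $[a,b]$, is a \L ojasiewicz function. The distribution $\mathsf F'$ has the weak value $f(x)$ almost everywhere in $[a,b]$. For smooth $\psi$ we have $f\psi\in\mathcal W[a,b]$ and
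\[
\langle\mathsf F',\psi\rangle=\wint_a^b f(x)\psi(x)\dd x .
\]

\noindent\textbf{4.} Non-negative functions in $\mathcal W[a,b]$ are Lebesgue integrable.
\end{theorem}

Property \textbf{2} is proved in \cite[Theorems 6.5 and 6.7]{EV} with \L ojasiewicz values and distributional boundedness in place of the weak notions. In property \textbf{3} the values are only weak ones, and Example \ref{ex1} shows that property \textbf{2} forces this. The functions of $\mathcal W[a,b]$ for which $\mathsf F'$ has \L ojasiewicz values almost everywhere form a subspace. On it the three basic properties of \cite[Section 1]{EV} hold unchanged, and it is still strictly larger than the class of \cite{EV}.

It is natural to ask for more, namely, for an integral with property \textbf{2} when (\ref{value}) is required only as $\varepsilon\to0^+$. For even kernels this is no change. For general kernels it is impossible: Example \ref{ex2} rules out such a linear integral already for three fixed non-negative test functions. The same example shows that the Denjoy-Khintchine integral cannot be added to property \textbf{1}.

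In Section \ref{SecWeak} we show that weak values are unique and additive, and we introduce the functions that will serve as indefinite integrals. The main work is the monotonicity theorem of Section \ref{SecMeas}. The corresponding results \cite[Theorems 3.4 and 3.5]{EV} need only lower bounds, but they use either angular limits for a fixed positive kernel or radial limits for the Poisson kernel. A maximum principle is not available for our kernels. We use instead a rigidity lemma, whose proof involves only five points, and hence only five kernels, at a time. The integral is defined in Section \ref{SecInt} and compared with other integrals in Section \ref{SecComp}. Multipliers are treated in Section \ref{SecDist}, and Section \ref{SecEx} contains the examples.

Integrals that invert one fixed symmetric summation method are classical; see Burkill \cite{Bur} and Taylor \cite{Tay}. They allow primitives that lack values at some points, and we do not claim to include them. Monotonicity theorems for fixed difference schemes were studied by Humke and Laczkovich \cite{HL}. The integrals of Mal\'y \cite{Maly}, whose indefinite integrals are distributions, are defined through norms and thus involve all test functions at once; see also \cite{MK}. Estrada and Kellinsky-Gonzalez \cite{EK} and Ray \cite{Ray} study families of kernels and averages that produce \L ojasiewicz or symmetric point values. We know of no earlier integral that admits a signed kernel varying with the point.

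We borrow three ideas. Control by a measure is in the spirit of Bendov\'a and Mal\'y \cite{BM}. Lemma \ref{average} is a form of the consistency argument for Hausdorff means \cite[Chapter XI]{Hardy}. The passage from a rigidity lemma to an estimate follows the scaling method of Simon \cite{Simon}.

\section{Preliminaries}

All functions and distributions are real. Measures are finite and, unless called signed, positive; $\|\mu\|$ is the total mass. ``Increasing'' and ``decreasing'' are meant in the wide sense.

\subsection{Kernels}
For $\alpha>1$ let $\mathcal A_\alpha$ be the Fr\'echet space defined by the seminorms $\sup_u(1+|u|)^{\alpha+k}|\phi^{(k)}(u)|$, $k\ge0$. If $\mathsf F'$ has compact support and $t>0$, put
\[
\Delta_\phi\mathsf F(x,t)=\Big\langle\mathsf F'(z),\phi\Big(\frac{z-x}t\Big)\Big\rangle .
\]
Thus $t^{-1}\Delta_\phi\mathsf F$ is the $\phi$-transform of $\mathsf F'$ used in \cite{EV}. For $\phi\in\mathcal A_\alpha$ and fixed $x$, the function $\Delta_\phi\mathsf F(x,t)$ is bounded when $t$ stays away from $0$. Moreover, as $t\to0^+$,
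\begin{equation}\label{local}
\Delta_\phi\mathsf F(x,t)=O(t^\alpha)\quad\text{if }x\notin\operatorname{supp}\mathsf F',
\end{equation}
since all $z$-derivatives of $\phi((z-x)/t)$ are then $O(t^\alpha)$ near the support. Hence weak values and weak boundedness are local notions.

Replacing $\varepsilon$ by $-\varepsilon$ in (\ref{value}) amounts to reflecting $\phi$. It follows that $\mathsf F'$ has the weak value $\gamma$ at $x$ if and only if $t^{-1}\Delta_\phi\mathsf F(x,t)\to\gamma$ as $t\to0^+$ for some \emph{even} kernel. The same remark applies to weak boundedness.

\subsection{\L ojasiewicz functions}
We write $\mathsf F$ for the distribution of a \L ojasiewicz function $F$, and $\Delta_\phi F=\Delta_\phi\mathsf F$. Let $\mathcal L$ be the space of \L ojasiewicz functions that are constant near $-\infty$ and near $+\infty$. The following facts are in \cite{Loj} and \cite[Sections 2.2, 2.5 and 6]{EV}.

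\begin{itemize}
\item[(L1)] $F$ determines $\mathsf F$. On an open interval where $F$ is bounded, $\mathsf F$ is the regular distribution given by $F$.
\item[(L2)] Smooth multiples and primitives of \L ojasiewicz functions are \L ojasiewicz functions. Two \L ojasiewicz functions on the two sides of a point can be glued if their distributional lateral limits agree. In particular, the \emph{truncation} $F_{[c,d]}(x)=F(\min(\max(x,c),d))$ belongs to $\mathcal L$.
\item[(L3)] If $F\in\mathcal L$ and $\kappa\in\mathcal A_\alpha$, then $\langle\mathsf F(x+tu)-F(x),\kappa(u)\rangle\to0$ as $t\to0^+$.
\end{itemize}

Bounded subsets of $\mathcal A_\alpha$ are relatively compact in $\mathcal A_\beta$ for $1<\beta<\alpha$. By the Banach-Steinhaus theorem, (L3) is therefore uniform on them. Taking $\kappa=-\phi'$ we obtain, for every kernel,
\begin{equation}\label{small}
\lim_{t\to0^+}\Delta_\phi F(x,t)=0,\qquad F\in\mathcal L .
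\end{equation}

A \L ojasiewicz function is the pointwise limit of its regularizations, so it is of Baire class one. If, on one side of $x$, $\mathsf F$ is given by a function with a finite or infinite limit at $x$, then that limit is $F(x)$; to see this, use a non-negative test function supported on that side. Consequently, if $F$ is monotone on an open interval, it is continuous on its closure. Likewise, if $\mathsf F'$ is a signed measure, then $F$ is continuous and of bounded variation.

\subsection{The distributional integral}
Let $f$ be distributionally integrable over $[a,b]$. Its indefinite integral $F$ belongs to $\mathcal L$, and $\mathsf F'$ has the \L ojasiewicz value $f(x)$ almost everywhere in $[a,b]$ \cite[Theorems 5.2 and 5.3]{EV}.

We need one more consequence of the definition. For each $\varepsilon>0$ there are a measure $\mu$ with $\|\mu\|<\varepsilon$ and a countable set $E$ such that
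\begin{equation}\label{EVbound}
|\Delta_\chi F(x,t)|\le\chi(0)\,\mu[x-t,x+t]+O(t),\qquad t\to0^+,
\end{equation}
for all $x\notin E$ and all test functions $\chi$ supported in $[-1,1]$ with $u\chi'(u)\le0$.

Indeed, take a major pair $(\mathsf u,\mathsf U)$ and a minor pair $(\mathsf v,\mathsf V)$ with $\mathsf U(b)-\mathsf V(b)<\varepsilon$, and let $\mu=\mathsf u-\mathsf v$. By \cite[Lemma 5.1]{EV}, $\mathsf u-\mathsf F'$ and $\mathsf F'-\mathsf v$ are measures with sum $\mu$. By \cite[Definitions 4.1 and 4.2]{EV}, outside a countable set independent of $\chi$, the quotient $t^{-1}\Delta_\chi\mathsf U$ is bounded below and $t^{-1}\Delta_\chi\mathsf V$ is bounded above as $t\to0^+$. This gives (\ref{EVbound}).

\section{Weak values and controlled functions}\label{SecWeak}

We first show that any two even kernels have a common average.

\begin{lemma}\label{average}
Let $\phi_1,\phi_2\in\mathcal A_\alpha$ be even kernels. There is an even kernel $\psi$, with $\psi(0)=(2\ln2)\,\phi_1(0)\phi_2(0)$, such that
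\begin{equation}\label{aveq}
\Delta_\psi\mathsf F(x,t)=\int_0^\infty\Delta_{\phi_i}\mathsf F(x,st)\,w_i(s)\frac{\mathrm ds}{s},\qquad i=1,2,
\end{equation}
whenever $\mathsf F'$ has compact support. Here $w_i\in\mathcal A_\alpha$ vanishes to infinite order at $0$, and $\int_0^\infty w_i=1$.
\end{lemma}

\begin{proof}
Consider the entire function $q(z)=\prod_{k\ge0}(1-2^{-k}z)=\sum_lc_lz^l$. For even $\phi\in\mathcal A_\alpha$, the series $Q\phi(u)=\sum_lc_l\phi(2^lu)$ converges in $\mathcal A_\alpha$. We have $(Q\phi)^{(k)}(0)=q(2^k)\phi^{(k)}(0)=0$ for all $k\geq0$, and $\int Q\phi=q(1/2)\int\phi$, with $q(1/2)>0$. Since $q(z)=(1-z)q(z/2)$, Frullani's integral gives
\[
\int_0^\infty Q\phi(s)\frac{\mathrm ds}s=q(1/2)\,\phi(0)\ln2 .
\]
Put $w_1=2Q\phi_2/q(1/2)$ and $w_2=2Q\phi_1/q(1/2)$. The integrals
\[
\psi_i(u)=\int_0^\infty\phi_i(u/s)\,w_i(s)\frac{\mathrm ds}s
\]
converge in $\mathcal A_\beta$ for $1<\beta<\alpha$, because the $k$-th seminorm of $\phi_i(\cdot/s)$ in that space is $O(s^{-k}+s^\beta)$. They are even kernels with the stated value at $0$. For $u>0$, the substitution $s\mapsto u/(2^ls)$ in the $l$-th term of the series shows that $\psi_1(u)=\psi_2(u)$. Take $\psi=\psi_1=\psi_2$.
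\end{proof}

Dividing (\ref{aveq}) by $t$ and using dominated convergence, we obtain the following.

\begin{corollary}\label{unique}
The weak value at a point is unique when it exists, and it depends linearly on the distribution.
\end{corollary}

For instance, $\sin(\ln|x|)$ has the weak value $0$ at the origin: use an even kernel orthogonal to $\sin(\ln|u|)$ and $\cos(\ln|u|)$.

Kernels that vanish at the origin do not detect point masses. The next lemma lets us avoid them.

\begin{lemma}\label{origin}
If $F\in\mathcal L$ and $\mathsf F'$ is weakly bounded at $x$, then $\Delta_\phi F(x,t)=O(t)$ for some even kernel with $\phi(0)\ne0$.
\end{lemma}

\begin{proof}
Suppose that the bound holds for an even kernel $\phi\in\mathcal A_\alpha$ with $\phi(0)=0$. Then $\phi_1(u)=\int_u^\infty\phi(v)v^{-1}\dd v$ is an even kernel in $\mathcal A_\alpha$, and $\partial_t\Delta_{\phi_1}F=t^{-1}\Delta_\phi F$. By (\ref{small}), the bound also holds for $\phi_1$. If $\phi_1(0)=0$, we repeat the operation.

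The function $M(s)=\int_0^\infty\phi(u)u^{-s}\dd u$ is analytic for $1-\alpha<\operatorname{Re}s<2$, with $M(0)=1/2$ and $M(1)=\phi_1(0)$. Passing to $\phi_1$ replaces $M(s)$ by $M(s)/(1-s)$. Since $M$ vanishes at $1$ to finite order at most, the process stops.
\end{proof}

For a measure $\mu$ put
\[
P_\alpha\mu(x,t)=\int\Big(1+\frac{|z-x|}t\Big)^{-\alpha}\dd\mu(z).
\]

\begin{definition}\label{control}
A function $F\in\mathcal L$ is \emph{controlled} if there is a measure $\mu$ with the following property. For each $x\in\R$ there are $\alpha>1$ and an even kernel $\phi$ with $\phi(0)\neq0$ such that, for every $\delta>0$,
\begin{equation}\label{coneq}
|\Delta_\phi F(x,t)|\le\delta P_\alpha\mu(x,t)+C_{x,\delta}\,t,\qquad t>0 .
\end{equation}
\end{definition}

Only small $t$ matter in (\ref{coneq}). The condition is preserved if we decrease $\alpha$, enlarge $\mu$, or multiply $\mu$ by a positive constant. By (\ref{local}), it depends only on $F$ near $x$.

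\begin{lemma}\label{basic}
In Definition \ref{control} one may disregard a countable set of points $x$. The controlled functions form a vector space that is stable under truncation.
\end{lemma}

\begin{proof}
Add to $\mu$ an atom at each point of the countable set. Then (\ref{coneq}) holds at those points by (\ref{small}). This and locality give the statement on truncations.

Let $F_1,F_2$ be controlled, by the same $\mu$ without loss of generality. Let $\phi_1,\phi_2$ be their kernels at $x$. We may suppose that both belong to $\mathcal A_\alpha$ and satisfy (\ref{coneq}) with this $\alpha$. For $1<\beta<\alpha$ we have
\[
P_\alpha\mu(x,st)\le\max(1,s^\beta)P_\beta\mu(x,t).
\]
By (\ref{aveq}), both functions therefore satisfy the condition at $x$ with the kernel $\psi$ and the exponent $\beta$. So do their linear combinations.
\end{proof}

\section{A criterion for measures}\label{SecMeas}

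Fix an integer $j\ge1$, and put $\alpha=1+1/j$ and $p=1+1/(2j)$. Let $\mathcal C_j$ be the set of even $C^2$ functions $\phi$ such that $\phi''$ has Lipschitz constant at most $j$ and
\[
\int\phi=1,\qquad|\phi(0)|\ge\frac1j,\qquad|\phi^{(k)}(u)|\le j(1+|u|)^{-\alpha-k}\quad(k=0,1,2).
\]
This set is compact for locally uniform $C^2$ convergence. Every even kernel with $\phi(0)\ne0$ lies in $\mathcal C_j$ for all large $j$. Choose $\eta\in(0,1/4)$ so small that
\begin{equation}\label{eta}
j\int_0^\infty\big(\max(u,1/u)^{2\eta}-1\big)(1+u)^{-2}\dd u<\frac1j .
\end{equation}
If $F$ is bounded and measurable, with primitive $G$, the definition of $\Delta_\phi F$ extends to $\phi\in\mathcal C_j$ by
\[
\Delta_\phi F(x,t)=-\int F(x+tu)\phi'(u)\dd u=\frac1t\int G(x+tu)\phi''(u)\dd u .
\]

We begin with the rigidity lemma.

\begin{lemma}\label{rigid}
Let $G$ be locally H\"older continuous of order $1-\eta$ on $\R$, with $G(z)=O(|z|^{1+p})$ at infinity. Let $K$ be closed, and let $G$ be convex on each component of $\R\setminus K$. Suppose that for each $x\in K$ there is $\phi_x\in\mathcal C_j$ with
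\begin{equation}\label{zero}
\int G(x+tu)\phi_x''(u)\dd u=0,\qquad t>0 .
\end{equation}
Then $G$ is convex.
\end{lemma}

\begin{proof}
Let $K_0\subset K$ be the closed set of points that have no neighborhood on which $G$ is convex. Suppose that $K_0\neq\emptyset$.\smallskip

\emph{Step 1: $K_0$ has no isolated point.} Suppose that $0$ is one, and write $\phi=\phi_0$. The function $g(u)=2G(0)-G(u)-G(-u)$ is concave on some interval $[0,y]$, and
\[
\int_0^\infty g(tu)\phi''(u)\dd u=0,\qquad t>0 .
\]
If $g'(0^+)\le0$, then $G'(0^-)\le G'(0^+)$ and $G$ is convex near $0$. So, after decreasing $y$, we have $g'>0$ on $(0,y)$; we use the right derivative.

Let $D=g'$ on $(0,y)$ and $D=0$ on $[y,\infty)$. Then $D$ is decreasing, and $D(u)\le g(u)/u\le Cu^{-\eta}$ on $(0,y)$. With $\tilde g(u)=\int_0^uD$ we have
\[
R(t):=\int_0^\infty D(tu)\phi'(u)\dd u=\frac1t\int_{y/t}^\infty(g-\tilde g)(tu)\,\phi''(u)\dd u .
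\]
The first expression is bounded for $t\ge1$. The second is $O(t^\alpha)$ for $t\le1$, since $p<\alpha$. Also,
\begin{equation}\label{Deq}
\phi(0)D(t)=\int_0^\infty\big(D(tu)-D(t)\big)\phi'(u)\dd u-R(t).
\end{equation}

For $\tau>0$ put $\omega(t)=\min(t/\tau,\tau/t)^{2\eta}$ and $Y=\int_0^\infty D\omega\dd t/t$. The number $Y$ is finite and stays away from zero as $\tau\to0$, whereas $\int_0^\infty|R|\omega\dd t/t=O(\tau^{2\eta})$. For fixed $u$ the difference $D(tu)-D(t)$ does not change sign. Hence
\begin{align*}
\int_0^\infty|D(tu)-D(t)|\,\omega(t)\frac{\mathrm dt}t
&=\Big|\int_0^\infty D(t)\big(\omega(t/u)-\omega(t)\big)\frac{\mathrm dt}t\Big|\\
&\le\big(\max(u,1/u)^{2\eta}-1\big)Y .
\end{align*}
Integrate (\ref{Deq}) against $\omega(t)\dd t/t$, divide by $Y$, and let $\tau\to0$. By (\ref{eta}) we get $|\phi(0)|<1/j$, which is false.\smallskip

\emph{Step 2: $K_0$ cannot be perfect.} Let $\theta$ be an even test function, and put $H(x,t)=\int G(x+tu)\theta(u)\dd u$. Take five distinct points $x_0,\dots,x_4\in K_0$. Let
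\[
\sigma(t)=\sum_{i=0}^4c_iH(x_i,t)
\]
be the divided difference of $H(\cdot,t)$ at these points. The function $\sigma$ is continuous on $[0,\infty)$. As $t\to\infty$, uniformly for bounded $x$,
\[
\partial_x^4H(x,t)=t^{-4}\int G(x+tu)\theta^{(4)}(u)\dd u=O(t^{p-3}).
\]
Thus $\sigma(t)=O(1/t)$, and the Mellin transform $\Sigma(s)=\int_0^\infty\sigma(t)t^{s-1}\dd t$ converges absolutely for $0<\operatorname{Re}s<1$.

Consider the operators
\[
L_ih(t)=\int_0^\infty h(tv)\phi_{x_i}''(v)\dd v .
\]
They act on the continuous functions on $[0,\infty)$ of growth $O(t^{1+p})$, and they commute. Since $\theta$ and $\phi_{x_i}$ are even, (\ref{zero}) gives $L_iH(x_i,\cdot)=0$. Therefore $L_0L_1\cdots L_4\,\sigma=0$, and so
\[
\Sigma(s)\prod_{i=0}^4\int_0^\infty\phi_{x_i}''(v)v^{-s}\dd v=0,\qquad0<\operatorname{Re}s<1 .
\]
Each of the five integrals is an analytic function that is not identically zero. Hence $\Sigma=0$, and $\sigma=0$.

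By Step 1, we may let the five points tend to any given $x\in K_0$. We find that $\partial_x^4H(x,1)=0$. As $\theta$ is an arbitrary even test function, the distribution $G^{(4)}$ is odd about each point of $K_0$. It then has the periods $2(x-x')$ for $x,x'\in K_0$, and these can be arbitrarily small and non-zero. So $G^{(4)}$ is constant and, being odd, zero.

By the growth condition, $G$ is a polynomial of degree at most two. Now (\ref{zero}) and $\int\phi_x=1$ give $G''=0$. This contradicts $K_0\ne\emptyset$.
\end{proof}

We next turn the lemma into an estimate. A \emph{dyadic pair} is a pair $(z,\rho)$, where $\rho$ is an integer power of $2$ and $z\in\rho\Z$. For a bounded measurable $F$ with primitive $G$, put
\[
m(z,\rho)=\frac{G(z+\rho)+G(z-\rho)-2G(z)}\rho .
\]
For a dyadic pair $(x,r)$ define
\begin{equation}\label{Bdef}
B(x,r)=\sup\big\{(\rho/r)^\eta|m(z,\rho)|:(z,\rho)\text{ dyadic},\ \rho\le r,\ |z-x|\le r\big\}.
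\end{equation}
Define $B^-(x,r)$ in the same way, with $m^-=\max(-m,0)$ in place of $|m|$. Finally, let
\[
N(x,r)=\sum_{y\in r\Z}\Big(1+\frac{|y-x|}r\Big)^{-p}B(y,r).
\]
These quantities are finite, since $|m|\le2\sup|F|$.

Given a closed set $K$, a measure $\mu$ and $t_0>0$, we say that $F$ satisfies $\mathrm H(K,\mu,t_0)$ if the following hold:
\begin{itemize}
\item $F$ is bounded, measurable, and increasing on each component of $\R\setminus K$;
\item for each $x\in K$ there is $\phi\in\mathcal C_j$ with $|\Delta_\phi F(x,t)|\le P_\alpha\mu(x,t)$ for $0<t\le t_0$.
\end{itemize}

\begin{lemma}\label{compact}
For each $\varepsilon>0$ there is $L=L(j,\varepsilon)$ such that $\mathrm H(K,\mu,t_0)$ implies
\[
m^-(z,\rho)\le L\,P_\alpha\mu(z,\rho)+\varepsilon N(z,\rho)
\]
for all dyadic pairs with $L\rho\le t_0$.
\end{lemma}

\begin{proof}
By an affine change of variable it suffices to treat $(z,\rho)=(0,1)$. If the lemma fails, there are functions $F_n$ satisfying $\mathrm H(K_n,\mu_n,n)$ with
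\[
m_n^-(0,1)>nP_\alpha\mu_n(0,1)+\varepsilon N_n(0,1).
\]
Multiply $F_n$ and $\mu_n$ by a positive constant so that $N_n(0,1)=1$. Then $m_n(0,1)<-\varepsilon$ and $P_\alpha\mu_n(0,1)\le1/n$. It follows that $P_\alpha\mu_n(x,t)\to0$ locally uniformly. After subtracting a constant from $F_n$, we can choose its primitive with $G_n(0)=G_n(1)=0$.

Since $\sum_{k\in\Z}(1+|k|)^{-p}|m_n(k,1)|\le1$, we have $|G_n(k)|\le(1+|k|)^{1+p}$ at the integers. On $[k,k+1]$, the function $G_n$ is its linear interpolant minus the Faber-Schauder series
\[
\sum\frac\rho2\,m_n(z,\rho)\Big(1-\frac{|\cdot-z|}\rho\Big)_+ .
\]
The sum is over $\rho=1/2,1/4,\dots$ and the odd multiples $z$ of $\rho$ in $[k,k+1]$. Its coefficients are at most $\rho^{1-\eta}(1+|k|)^p$ in absolute value. Hence $|G_n(z)|\le C(1+|z|)^{1+p}$, and the $G_n$ are bounded in the H\"older norm of order $1-\eta$ on each compact interval.

Pass to a subsequence along which $G_n\to G$ and the functions $\min(1,\operatorname{dist}(\cdot,K_n))$ converge, both locally uniformly. Let $K$ be the zero set of the second limit. Then $G$ is convex on each component of $\R\setminus K$.

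Each $x\in K$ is a limit of points $x_n\in K_n$. A subsequence of their kernels converges in $\mathcal C_j$, and by dominated convergence the limit satisfies (\ref{zero}). Lemma \ref{rigid} shows that $G$ is convex. But $G(1)+G(-1)-2G(0)\le-\varepsilon$, a contradiction.
\end{proof}

\begin{proposition}\label{estimate}
Let $F$ satisfy $\mathrm H(K,\mu,t_0)$ and be constant near $-\infty$ and near $+\infty$. Put $J=F(+\infty)-F(-\infty)$. Then the distributional derivative of $F$ is a signed measure. Its negative part has mass at most $C_j\|\mu\|+|J|/2$, where $C_j$ depends only on $j$.
\end{proposition}

\begin{proof}
The constants $C,C',C''$ below depend only on $j$. For a small power $r$ of $2$, let
\[
S=\sum_{x\in r\Z}B(x,r),\qquad S^-=\sum_{x\in r\Z}B^-(x,r).
\]
These sums have finitely many non-zero terms. Let $(z,\rho)$ be one of the pairs in (\ref{Bdef}).\smallskip

We first bound $S^-$. We claim that
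\begin{equation}\label{Nscale}
(\rho/r)^\eta N(z,\rho)\le CN(x,r).
\end{equation}
Assign to each $y'\in\rho\Z$ a nearest point $y\in r\Z$. Then $|y'-y|+\rho\le r$, so that $(\rho/r)^\eta B(y',\rho)\le B(y,r)$. The sum of $(1+|y'-z|/\rho)^{-p}$ over the points $y'$ assigned to $y$ is at most $C$. If $|y-x|\ge3r$, it is at most
\[
C\,\frac r\rho\Big(\frac\rho{|y-x|}\Big)^p\le C\Big(\frac r{|y-x|}\Big)^p .
\]
This proves (\ref{Nscale}).

We also have $P_\alpha\mu(z,\rho)\le4P_\alpha\mu(x,r)$. If $Lr\le t_0$, Lemma \ref{compact} thus gives
\[
B^-(x,r)\le4LP_\alpha\mu(x,r)+C\varepsilon N(x,r).
\]
Summing over $x$, and using $\alpha>1$ and $p>1$, we get
\begin{equation}\label{first}
S^-\le C'(L\|\mu\|+\varepsilon S).
\end{equation}

We now bound $S$. For a dyadic interval $I$, let $\pi(I)$ be the sum of $m(\cdot,|I|)$ over its two endpoints. Let $I_\rho=[z,z+\rho]\subset I_{2\rho}\subset\dots\subset I_r$ be dyadic intervals of the indicated lengths. We have the identity
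\[
m(y,2h)=m(y,h)+\tfrac12m(y-h,h)+\tfrac12m(y+h,h).
\]
It shows that $\pi(I_{2h})-\pi(I_h)$ is a combination of numbers $m(y,h)$, with $y\in h\Z$ and $|y-z|\le3h$, whose coefficients are non-negative and add up to $2$. Moreover, $m(z,\rho)=\pi(I_\rho)-m(z+\rho,\rho)$. Summing the geometric series $\sum_h(r/h)^\eta$, we obtain
\[
m(z,\rho)\le\pi(I_r)+C(r/\rho)^\eta\sum_{y\in r\Z,\ |y-x|\le3r}B^-(y,r).
\]
Consequently $S\le CS^-+C\sum_{y\in r\Z}|m(y,r)|$. The sum $\sum_ym(y,r)$ telescopes to $J$, so $\sum_y|m(y,r)|\le|J|+2S^-$. Hence
\begin{equation}\label{second}
S\le C''(S^-+|J|).
\end{equation}

Take $\varepsilon=1/(3C'C'')$. Then (\ref{first}) and (\ref{second}) give $S^-\le C_j\|\mu\|+|J|/2$ for all small $r$. The signed measures $\sum_{y\in r\Z}m(y,r)\delta_y$ therefore have bounded total variation, and their negative parts obey the stated bound. As $r\to0$ they converge distributionally to the derivative of $F$, and the proposition follows.
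\end{proof}

We apply this to controlled functions. Let $F$ be bounded and controlled by $\mu$. Denote by $A(j,\delta,n)$ the set of points $x$ for which some $\phi\in\mathcal C_j$ satisfies
\[
|\Delta_\phi F(x,t)|\le\delta P_{1+1/j}\,\mu(x,t)+nt,\qquad t>0 .
\]
These sets increase with $n$, and they are closed because $\mathcal C_j$ is compact. Thus no measurability of the kernel as a function of $x$ is needed. By Definition \ref{control},
\begin{equation}\label{cover}
\R=\bigcup_j\bigcap_k\bigcup_nA(j,1/k,n).
\end{equation}

\begin{lemma}\label{AC}
If $F$ is controlled and $\mathsf F'$ is a signed measure, then $F$ is absolutely continuous.
\end{lemma}

\begin{proof}
Suppose that $\nu=\mathsf F'$ has a singular part. After changing the sign of $F$ if necessary, we can find a Borel set $Z$ of Lebesgue measure zero with $\nu|_Z\le0$ and $|\nu|(Z)>0$. By (\ref{cover}) we may assume that $Z\subset\bigcap_k\bigcup_nA(j,1/k,n)$ for one $j$.

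Let $\delta>0$. By outer regularity there is an open interval $I$ with $|\nu|(I\setminus Z)<\delta v$, where $v=|\nu|(I)$. Choose $k$ with $\|\mu\|/k<\delta v$. Then choose $n$ and a compact set $K\subset Z\cap I\cap A(j,1/k,n)$ with $|\nu|(I\setminus K)<\delta v$.

Put $F_1(x)=\nu(K\cap(-\infty,x])$. Let $x\in K$, let $\phi\in\mathcal C_j$ be a corresponding kernel, and let $\alpha=1+1/j$. Then
\[
|\Delta_\phi F_1(x,t)|\le k^{-1}P_\alpha\mu(x,t)+nt+jP_\alpha\big(|\nu|\,\big|_{\R\setminus K}\big)(x,t).
\]
The part of the last term that comes from $\R\setminus I$ is $O(t^\alpha)$, uniformly on $K$. Choose $t_0$ so small that this part is at most $t$ for $t\le t_0$, and that the $t_0$-neighborhood $U$ of $K$ has Lebesgue measure less than $\delta v/(n+1)$.

Since $\int_{-1}^1(1+|u|)^{-\alpha}\dd u\ge1$, the function $F_1$ satisfies $\mathrm H(K,\mu_1,t_0)$ with
\[
\mu_1=k^{-1}\mu+(n+1)\dd x|_U+j|\nu|\,\big|_{I\setminus K},\qquad\|\mu_1\|\le(j+2)\delta v .
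\]
Proposition \ref{estimate} gives $|\nu|(K)\le C_j(j+2)\delta v+|\nu|(K)/2$. As $|\nu|(K)>(1-\delta)v$, this is impossible for small $\delta$.
\end{proof}

\begin{theorem}\label{monotone}
Let $F$ be controlled, and suppose that $\mathsf F'$ has a non-negative weak value almost everywhere. Then $F$ is increasing and absolutely continuous.
\end{theorem}

\begin{proof}
Let $K$ be the compact set of points that have no neighborhood on which $F$ is increasing. On the closure of each component of $\R\setminus K$, the function $F$ is increasing and continuous. In particular, $K$ has no isolated points. Suppose that $K\neq\emptyset$.

Since $F$ is of Baire class one, $F|_K$ has a point of continuity. We can therefore find $c<d$ in $K$ such that $K\cap(c,d)\ne\emptyset$ and $F$ is bounded on $K\cap[c,d]$. By monotonicity on the contiguous intervals, $F$ is bounded on $[c,d]$. Thus $F_0=F_{[c,d]}$ is bounded and controlled, say by $\mu$.

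The closed sets $A(j,1,n)$ of $F_0$ cover $\R$. Baire's theorem gives $j$, $n$ and $[c',d']\subset(c,d)$ such that $K\cap(c',d')\ne\emptyset$ and
\[
K'=K\cap[c',d']\subset A(j,1,n).
\]
Let $F_1=F_{[c',d']}$ and $\alpha=1+1/j$. For $x\in K'$ and $\phi\in\mathcal C_j$,
\[
|\Delta_\phi(F_0-F_1)(x,t)|\le4j\sup|F_0|\,\Big(1+\frac{\operatorname{dist}(x,\{c',d'\})}t\Big)^{-\alpha}.
\]
Hence $F_1$ satisfies $\mathrm H(K',\mu_1,1)$, where
\[
\mu_1=\mu+n\dd x|_{[c'-1,d'+1]}+4j\sup|F_0|\,(\delta_{c'}+\delta_{d'}).
\]

By Proposition \ref{estimate}, $\mathsf F_1'$ is a signed measure. Since $F_1$ is controlled, Lemma \ref{AC} shows that it is absolutely continuous. Its ordinary derivative, where it exists, is a \L ojasiewicz value of $\mathsf F_1'$, and hence equals the weak value. So $F$ is increasing on $[c',d']$, which contradicts $K\cap(c',d')\neq\emptyset$.

Therefore $F$ is increasing on $\R$. It is absolutely continuous by Lemma \ref{AC}.
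\end{proof}

\section{The definite integral}\label{SecInt}

\begin{definition}
A function $f$, defined almost everywhere in $[a,b]$, belongs to $\mathcal W[a,b]$ if there is a controlled function $F$, zero on $(-\infty,a]$ and constant on $[b,\infty)$, such that $\mathsf F'$ has the weak value $f(x)$ at almost every $x\in[a,b]$. We call $F$ the \emph{indefinite integral} of $f$, and we put
\[
\wint_a^bf(x)\dd x=F(b).
\]
\end{definition}

\begin{theorem}\label{welldef}
The indefinite integral is unique. The set $\mathcal W[a,b]$ is a vector space of measurable functions, and the integral is linear. For $a<c<b$, a function belongs to $\mathcal W[a,b]$ if and only if it belongs to $\mathcal W[a,c]$ and to $\mathcal W[c,b]$, and the integrals then add.
\end{theorem}

\begin{proof}
Let $F_1,F_2$ be two indefinite integrals of $f$. By Corollary \ref{unique} and Lemma \ref{basic}, Theorem \ref{monotone} applies to $\pm(F_1-F_2)$. Hence $F_1=F_2$. The same corollary and lemma give linearity. To pass to a subinterval we truncate $F$ and subtract a constant. To join two intervals we add the two indefinite integrals.

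For measurability, observe that the even kernels form a Borel subset of the Polish space $C^\infty(\R)$, and that $\Delta_\phi F(x,t)$ is continuous in $(x,t,\phi)$. For each real $\lambda$, the pairs $(x,\phi)$ for which $t^{-1}\Delta_\phi F(x,t)$ has a finite limit greater than $\lambda$ thus form a Borel set. Its projection on $\R$ is analytic, hence Lebesgue measurable \cite[Theorem 21.10]{Kec}. In $[a,b]$ this projection differs from $\{f>\lambda\}$ by a null set.
\end{proof}

Hake's theorem takes the same form as in \cite[Theorem 8.1]{EV}.

\begin{proposition}
Let $f\in\mathcal W[a,c]$ for all $c\in(a,b)$. If $F(c)=\wint_a^cf$ has the distributional limit $\ell$ as $c\to b^-$, then $f\in\mathcal W[a,b]$ and its integral is $\ell$.
\end{proposition}

\begin{proof}
Continue $F$ by $0$ to the left of $a$ and by $\ell$ on $[b,\infty)$. Then $F\in\mathcal L$ by (L2). Let $c_n\nearrow b$, and let $\mu_n$ control $F_{[a,c_n]}$, with $\|\mu_n\|\le2^{-n}$. The measure $\delta_b+\sum\mu_n$ controls $F$.
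\end{proof}

\section{Comparison with other integrals}\label{SecComp}

\begin{theorem}\label{contains}
Every distributionally integrable function on $[a,b]$ belongs to $\mathcal W[a,b]$, with the same indefinite integral.
\end{theorem}

\begin{proof}
Let $F$ be the distributional indefinite integral. Fix an even kernel $\chi$ supported in $[-1,1]$ with $u\chi'(u)\le0$; then $\chi(0)>0$. Take measures $\mu_n$ as in (\ref{EVbound}) with $\|\mu_n\|<4^{-n}$, and put $\mu=\sum2^n\mu_n$. Since
\[
\mu_n[x-t,x+t]\le4\cdot2^{-n}P_2\mu(x,t),
\]
condition (\ref{coneq}) holds outside a countable set. So $F$ is controlled. The \L ojasiewicz values of $\mathsf F'$, which equal the given function almost everywhere, are weak values.
\end{proof}

By \cite[Theorems 6.1 and 6.2]{EV}, the new integral therefore extends those of Lebesgue and of Denjoy-Perron-Henstock-Kurzweil. The next two theorems give properties \textbf{2} and \textbf{4}.

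\begin{theorem}\label{recover}
Let $G$ be a \L ojasiewicz function. Suppose that $\mathsf G'$ is weakly bounded at all but countably many points of $[a,b]$, and that it has a weak value $g(x)$ almost everywhere there. Then $g\in\mathcal W[a,b]$, with indefinite integral $G_{[a,b]}-G(a)$.
\end{theorem}

\begin{proof}
By (\ref{local}) and Lemmas \ref{origin} and \ref{basic}, the function $G_{[a,b]}-G(a)$ is controlled. In $(a,b)$ its derivative has the same weak values as $\mathsf G'$.
\end{proof}

\begin{theorem}\label{positive}
If $f\in\mathcal W[a,b]$ and $f\ge0$ almost everywhere, then $f$ is Lebesgue integrable.
\end{theorem}

\begin{proof}
By Theorem \ref{monotone}, the indefinite integral is absolutely continuous. By Corollary \ref{unique}, its derivative equals $f$ almost everywhere.
\end{proof}

\begin{corollary}
Let $h_1,h_2\in\mathcal W[a,b]$, and let $f_n$ be measurable functions with $h_1\le f_n\le h_2$ and $f_n\to f$ almost everywhere. Then $f_n,f\in\mathcal W[a,b]$ and $\wint_a^bf_n\to\wint_a^bf$.
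\end{corollary}

\begin{proof}
Apply Lebesgue's theorem to $f_n-h_1$, with the majorant $h_2-h_1$.
\end{proof}

\section{Distributions and integration}\label{SecDist}

\begin{theorem}\label{multiply}
Let $f\in\mathcal W[a,b]$ have the indefinite integral $F$, and let $\psi$ be smooth. Then $f\psi\in\mathcal W[a,b]$ and
\[
\wint_a^bf\psi\dd x=\langle\mathsf F',\psi\rangle=F(b)\psi(b)-\wint_a^bF\psi'\dd x .
\]
\end{theorem}

\begin{proof}
We may suppose that $\psi$ has compact support. Let $V$ be the primitive of $\psi'F$ that vanishes to the left of $a$, and put $F_1=\psi F-V$. By (L2), $F_1\in\mathcal L$, and $\mathsf F_1'=\psi\mathsf F'$. For a kernel $\phi\in\mathcal A_\alpha$,
\[
\Delta_\phi F_1(x,t)=\psi(x)\Delta_\phi F(x,t)-t\,\langle\mathsf F(x+tu)-F(x),\phi_t'(u)\rangle ,
\]
where $\phi_t(u)=u\phi(u)h(tu)$ and $h(v)=(\psi(x+v)-\psi(x))/v$.

For $0<t\le1$ we have $|\partial_u^kh(tu)|\le C_k(1+|u|)^{-k}$, so the functions $\phi_t'$ are bounded in $\mathcal A_\alpha$. By the uniform version of (L3),
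\[
\Delta_\phi F_1(x,t)=\psi(x)\Delta_\phi F(x,t)+o(t).
\]
Thus $F_1$ is controlled and is the indefinite integral of $f\psi$. Finally, $F_1(b)=\langle\psi\mathsf F',1\rangle$, and $V(b)=\wint_a^bF\psi'$ by Theorem \ref{recover}.
\end{proof}

This gives property \textbf{3}. To complete the proof of Theorem \ref{main}, it remains to show that the inclusion in property \textbf{1} is strict. We do so in the first example.

\section{Examples}\label{SecEx}

\begin{example}\label{ex1}
Let $\phi$ be any even kernel supported in $[-1,1]$. We construct a continuous $F$ such that $f(x)=\lim_{t\to0^+}t^{-1}\Delta_\phi F(x,t)$ exists at every point, but $f$ is not distributionally integrable over $[0,1]$.

Fix numbers $0<\lambda_k\le1/2$, and start with $[0,1]$. At step $k\ge1$, divide each remaining interval into closed cells of a common length $r_k$, to be chosen below. From each cell remove the concentric open interval of length $\lambda_kr_k$. What is left after all steps is a Cantor set $K$ of measure $\prod(1-\lambda_k)$.

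Define $c_k>0$ by $4c_k\|\phi^{(k)}\|_\infty(4/\lambda_k)^{k+1}=2^{-k}$. Since $\delta^{(k)}$ is not of order $k-1$, there is a test function $\theta_k$ supported in $(-\lambda_k/2,\lambda_k/2)$ with
\[
\|\theta_k\|_{C^{k-1}}\le1,\qquad c_k\langle\delta^{(k)},\theta_k\rangle>4^k .
\]
Let $v_k$ be the convolution of $c_k\delta^{(k)}$ with a non-negative mollifier. Take the mollifier so narrow that $v_k$ is supported in $(-\lambda_k/4,\lambda_k/4)$ and $\int v_k\theta_k\ge4^k$.

Let $F_k$ be the compactly supported primitive of $\sum_cv_k((\cdot-c)/r_k)$, where $c$ runs over the centers of the cells of step $k$. Choose $r_k$ so small that $|F_k|\le2^{-k}$. Then $F=\sum F_k$ is continuous, and it is smooth off $K$.

Let $x\in K$. For $t\le\lambda_kr_k/4$ we have $\Delta_\phi F_k(x,t)=0$. For larger $t$, at most $2t/r_k+2$ cells contribute, and
\[
t^{-1}|\Delta_\phi F_k(x,t)|\le(2t/r_k+2)\,c_k\|\phi^{(k)}\|_\infty(r_k/t)^{k+1}\le2^{-k}.
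\]
Hence $f(x)$ exists and equals $0$. By Theorem \ref{recover}, $f\in\mathcal W[0,1]$, with indefinite integral $F$.

Now let $X$ be the Fr\'echet space of test functions $\psi$ supported in $[-3/4,3/4]$ with $\psi'(0)=0$. If $c$ is the center of a cell of step $k$ that contains $x\in K$, then $\psi_k=\theta_k(\cdot-(c-x)/r_k)$ belongs to $X$, and $\Delta_{\psi_k}F(x,r_k)\ge4^kr_k$. By the Banach-Steinhaus theorem, there is no $x\in K$ at which
\begin{equation}\label{fails}
\Delta_\psi F(x,r_k)=O(3^kr_k)\quad\text{for all }\psi\in X .
\end{equation}
In particular, $\mathsf F'$ has no \L ojasiewicz value at any point of $K$.

Suppose that $f$ is distributionally integrable. By Theorem \ref{contains}, $F$ then satisfies (\ref{EVbound}) for some $\mu$ and $E$. Each $\psi\in X$ is a difference of two functions allowed in (\ref{EVbound}), as one sees by adding a large multiple of the bump function $\exp(-1/(1-u^2))$. So, for $x\notin E$,
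\[
\Delta_\psi F(x,r_k)=O\big(r_k+\mu[x-r_k,x+r_k]\big).
\]
Let $\nu$ be the non-atomic probability measure on $K$ that gives equal mass to the cells of each step. A cell of step $k$ has mass at most $2^{k-1}r_k$. Therefore
\[
\int\mu[x-r_k,x+r_k]\dd\nu(x)\le2^{k+1}r_k\|\mu\| .
\]
It follows that $\sum_k\mu[x-r_k,x+r_k]/(3^kr_k)<\infty$ for $\nu$-almost every $x$. Thus (\ref{fails}) holds $\nu$-almost everywhere, a contradiction.

With $\lambda_k=2^{-k}$ the set $K$ has positive measure. Hence no integral with property \textbf{2} can have \L ojasiewicz values in property \textbf{3}. With $\lambda_k=1/2$ the set $K$ is null, so $\mathsf F'$ does have \L ojasiewicz values almost everywhere, and $f$ is still not distributionally integrable.
\end{example}

\begin{example}\label{ex2}
We show that one-sided limits cannot be admitted. Let $\phi_0$ be an even kernel supported in $[-1,1]$. Let $\phi_+$ and $\phi_-$ be kernels supported in $[0,1]$ and $[-1,0]$, respectively. We construct continuous functions $F_0,F_+,F_-$ such that the three limits
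\[
f_i(x)=\lim_{t\to0^+}t^{-1}\Delta_{\phi_i}F_i(x,t)
\]
exist everywhere and have sum zero, whereas $\sum_i(F_i(1)-F_i(-1))=1$. No linear integral can then recover all three increments.

Let $r_1=1/10$, $r_{k+1}=r_k^7$ and $d_k=r_k^3$. Let $K$ be the null set of all sums $x=\sum e_kr_k$ with $e_k=\pm1$. Call the partial sums $x_k=\sum_{i\le k}e_ir_i$ \emph{centers of order $k$}. Then $|x-x_k|\le2r_{k+1}$, and distinct centers of order $k$ are at least $2r_k$ apart.

Let $\Gamma$ be the Cantor function that equals $\sum e_k2^{-k-1}$ at $x\in K$ and is constant on each component of $\R\setminus K$. Take an even test function $\theta$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put
\[
F_0(z)=\sum_{k\ge1}2^{-k-1}\sum_ce_k(c)\,\theta\Big(\frac{z-c}{d_k}\Big),
\]
where $c$ runs over the centers of order $k$ and $e_k(c)$ is the last sign in $c$. The function $F_0$ is continuous, smooth off $K$, and equal to $\Gamma$ on $K$.

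Fix $x\in K$, and consider the terms of order $k$. Those with $c\neq x_k$ are supported at distance at least $r_k$ from $x$ and have total $L^1$ norm $O(d_k)$. The term with $c=x_k$ differs from a function even about $x$ by a function that is $O(r_{k+1}/d_k)$ and vanishes within $d_k/4$ of $x$. The contribution of order $k$ to $t^{-1}\Delta_{\phi_0}F_0(x,t)$ is therefore
\[
O\big(d_k/r_k^2+r_{k+1}/d_k^2\big)=O(r_k)
\]
uniformly in $t$, and it is zero for small $t$. Thus $f_0=0$ on $K$.

The function $R=\Gamma-F_0$ vanishes on $K$. There are $2^{k-1}$ bounded components of $\R\setminus K$ that separate two centers differing only in their last sign $e_k$. Each has length at least $r_k$. On such a component the terms of order less than $k$ add up to $\Gamma$, so $R$ vanishes except within $d_k$ of the endpoints.

Let $F_+$ equal $R$ on $(-\infty,\min K)$ and on the right half of each bounded component, and let $F_+=0$ elsewhere. Put $F_-=R-F_+$. Both functions are continuous, and smooth off $K$. For $x\in K$,
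\[
\int_x^{x+t}|F_+|\le\sup|R|\sum_{r_k\le2t}2^kd_k=o(t^2),
\]
so $f_+(x)=0$. Symmetrically, $f_-(x)=0$. Since $F_0+F_++F_-=\Gamma$, the three limits have sum zero off $K$ as well, while $\Gamma(1)-\Gamma(-1)=1$.

Observe also that $R$ is continuous, zero on $K$, and smooth off $K$. It is therefore an indefinite Denjoy-Khintchine integral of $-f_0$ \cite[Chapter VIII]{Saks}. The Denjoy-Khintchine integral of $f_0$ over $[-1,1]$ is thus $-1$, whereas property \textbf{2} forces the value $0$.
\end{example}

\begin{example}
The remaining hypotheses in property \textbf{2} are also needed. The distributions $\delta$ and $\delta'$ have the weak value $0$ at every point, as an even test kernel vanishing at the origin shows. So the assumption that the primitive be a \L ojasiewicz function cannot be dropped. Nor can the exceptional set contain a non-empty perfect set: such a set has a null perfect subset, which carries a non-constant Cantor function.
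\end{example}

\end{document}
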